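\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{FO\lambda^{\Delta\nabla}}
\newcommand{\J}[2]{#1\triangleright #2}
\newcommand{\one}[3]{#1\xrightarrow{#2}#3}
\newcommand{\onep}[3]{#1\xrightharpoonup{#2}#3}
\newcommand{\step}[3]{#1\xmapsto{#2}#3}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pp}{\mathbin{|}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\defL}{\mathit{def}\mathcal{L}}
\newcommand{\defR}{\mathit{def}\mathcal{R}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
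\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bis}[3]{\mathit{bisim}_{#1}\,#2\,#3}
\newcommand{\sat}[2]{\mathit{sat}\;#1\;#2}
\newcommand{\tr}[1]{[\![#1]\!]}

\title{A Short Proof of Adequacy for the Proof Search\\
Specifications of Bisimulation for the $\pi$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tiu and Miller that late, early and
open bisimilarity for the finite $\pi$-calculus are specified adequately in
$\FO$, an intuitionistic logic with definitions and the $\nabla$ quantifier.
We show that the assertion that two given processes are bisimilar is provably
equivalent to a formula that speaks only of equality of names. Read
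classically, this formula defines late (or early) bisimilarity. Read under a
distinction, it defines open bisimilarity. An induction on formulas shows that
the two readings coincide with provability with and without the excluded middle
on names. The proof is self-contained: it uses no cut-elimination, no
permutation of inference rules, and no general theory of higher-order
unification. We also obtain the adequacy of the specification of modal logics
by the same argument.
\end{abstract}

\section{Introduction}

We present a new proof of the main result of Tiu and Miller \cite{TM10}, the
adequacy of their specifications of bisimilarity for the finite
$\pi$-calculus. The specifications are written in $\FO$ \cite{MT05}, an
intuitionistic logic with recursive definitions and a quantifier $\nabla$ that
introduces a fresh name. The result says that one definition clause describes
two equivalences. If the free names of two processes are bound by $\nabla$, and
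equality of names is assumed to be decidable, then provability is late
bisimilarity. If they are bound by $\forall$, and nothing is assumed, then
provability is open bisimilarity. Mixed prefixes and explicit inequalities give
open bisimilarity under a distinction, and a variant of the clause gives early
bisimilarity. The full statement is Theorem~\ref{thm:main} below.

The original proof works on derivations. It starts from cut-elimination and
from the adequacy of one-step transitions, proved in \cite{Tiu04}. It then
develops an auxiliary calculus of open derivations for a class of patterned
judgments, lemmas on permuting rules, and a lemma on substitution into
quantifier prefixes. With these tools it proves soundness and completeness
separately for each equivalence.

We calculate with formulas instead. A finite process has finitely many symbolic
transitions, so every mention of processes can be removed from the
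specification by rewriting it with provable equivalences. For example, the
assertion that
\[
a(x).(\tau.\tau+\tau)\qquad\text{and}\qquad a(x).(\tau.\tau+\tau+\tau.[x=y]\tau)
\]
are bisimilar rewrites to $\forall x.(x=y\lor x\neq y)$. In general one obtains
a \emph{name formula}, whose only atoms are equations between names. The
theorem then splits into two independent questions, each settled by a plain
induction: what does this formula say about the processes, and when is a name
formula provable? The first question involves no proof theory and the second
involves no processes. All that we need to know about arbitrary derivations is
one soundness lemma for a version of Kleene's slash.

Section~\ref{sec:logic} recalls the logic, and Section~\ref{sec:meta} states
the facts about it that we use. In Section~\ref{sec:one} we expand one-step
transitions into finite disjunctions. Section~\ref{sec:bisim} states the
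theorem and derives it from two propositions, one for each of the questions
above. Section~\ref{sec:modal} applies the method to modal logics,
Section~\ref{sec:related} discusses the sources of the ideas, and
Section~\ref{sec:conc} concludes. The appendices contain the proofs of all
auxiliary statements. No result of \cite{TM10} is assumed.

\section{Overview of the logic}
\label{sec:logic}

We recall $\FO$ in the form used in \cite{TM10}. Terms are simply typed
$\lambda$-terms, identified up to $\alpha\beta\eta$-conversion. Formulas are
built from atoms by $\top,\bot,\land,\lor,\supset$ and the quantifiers
$\forall,\exists,\nabla$, which range over types that do not involve the type
of formulas. A \emph{judgment} $\J\sigma B$ is a formula $B$ with a list
$\sigma$ of \emph{local} variables, which are bound in $B$. We omit $\sigma$
when it is empty. A \emph{sequent} $\Sigma;\Gamma\vdash\cC$ has a signature
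$\Sigma$ of eigenvariables, a finite multiset $\Gamma$ of judgments, and a
judgment $\cC$. Substitutions for eigenvariables never capture local variables.
A closed formula $B$ is provable if $\cdot\,;\cdot\vdash B$ is.

The rules are the initial rule, cut, contraction, weakening, and the
propositional rules of Gentzen's LJ, in which a formula and its immediate
subformulas carry the same $\sigma$. The quantifier rules, read upwards, make
the following replacements.
\begin{itemize}
\item $\forall\Lr$ and $\exists\Rr$ replace $\J\sigma{\forall x.B}$ and
$\J\sigma{\exists x.B}$ by $\J\sigma{B[t/x]}$, for a term $t$ over
$\Sigma,\sigma$.
\item $\forall\Rr$ and $\exists\Lr$ replace them by $\J\sigma{B[h\sigma/x]}$,
where $h\sigma$ is a new eigenvariable $h$ applied to the list $\sigma$.
\item $\nabla\Lr$ and $\nabla\Rr$ replace $\J\sigma{\nabla x.B}$ by
$\J{\sigma x}B$, with $x$ new.
\end{itemize}

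Predicates are defined by clauses $p\,\bar t\triangleq B$, in which the free
variables of $B$ occur in $\bar t$. To \emph{raise} a clause over $\sigma$ is
to replace each of its variables $y$ by $h_y\sigma$, with $h_y$ new, and to
attach $\sigma$ to both sides. With $\cH\triangleq\cB$ ranging over raised
clauses, the rules for atoms are
\[
\frac{\Sigma;\Gamma\vdash\cB\theta}{\Sigma;\Gamma\vdash\cH\theta}\;\defR
\qquad\qquad
\frac{\{\Sigma\theta;\cB\theta,\Gamma\theta\vdash\cC\theta\}}
     {\Sigma;\cA,\Gamma\vdash\cC}\;\defL .
\]
The rule $\defL$ has one premise for each raised clause and each $\theta$ in a
complete set of unifiers of $\cA$ and $\cH$, that is, a set of unifiers through
which every unifier factors. The signature $\Sigma\theta$ is $\Sigma$ with the
domain of $\theta$ replaced by the variables in its range. Equality, at every
type, is defined by $x=x\triangleq\top$. Thus $\defL$ on $\J\sigma{s=t}$
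unifies $\lambda\sigma.s$ with $\lambda\sigma.t$. We write $s\neq t$ for
$s=t\supset\bot$. Unused eigenvariables can be added throughout a derivation,
and we do this silently.

Our predicates fall into two levels. Equality and the transition predicates
have level~0; the bodies of their clauses contain only level~0 predicates and
no implications. Bisimilarity and satisfaction have level~1; in their clauses
the antecedent of every implication is a level~0 atom.

\section{Some meta-theory of the logic}
\label{sec:meta}

The statements of this section are proved in Appendix~\ref{app:logic}. The
first two lemmas allow us to calculate with formulas in the usual way.

\begin{lemma}
\label{lem:subst}
If $\Sigma;\Gamma\vdash\cC$ is provable and $\theta$ maps $\Sigma$ to terms
over $\Sigma'$, then $\Sigma';\Gamma\theta\vdash\cC\theta$ is provable.
\end{lemma}

\begin{definition}
\label{def:equiv}
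Let $B$ and $C$ be formulas in the scope of some variables, which we leave
implicit. We write $B\equiv C$ if, for all $\Sigma$ and $\sigma$ and every
substitution $\rho$ of terms over $\Sigma,\sigma$ for these variables, the
sequent $\Sigma;\J\sigma{B\rho}\vdash\J\sigma{C\rho}$ and its converse are
provable.
\end{definition}

\begin{lemma}
\label{lem:laws}
The relation $\equiv$ is a congruence and is closed under substitution. It
includes the equivalences of intuitionistic first-order logic and the following
laws, in which the variables shown are distinct.
\begin{enumerate}
\item[\rm(E1)] $(x=x)\equiv\top$ and $(x=y\land B)\equiv(x=y\land B[y/x])$. For
different constructors $c$ and $d$,
$(c\,\bar x=c\,\bar y)\equiv(\bar x=\bar y)$ and
$(c\,\bar x=d\,\bar y)\equiv\bot$.
\item[\rm(E2)] $p\,\bar x\equiv\bigvee\exists\bar y.(\bar x=\bar t\land B)$,
with one disjunct for each clause $p\,\bar t\triangleq B$, whose variables are
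$\bar y$.
\item[\rm(E3)] $\nabla z$ commutes with $\top,\bot,\land,\lor,\supset$. Also
$\nabla z.(x=y)\equiv(x=y)$ and $\nabla z.(f\,z=g\,z)\equiv(f=g)$. If $t$ is
$z$, or a constructor with $z$ among its arguments, then
$\nabla z.(x=t)\equiv\bot$.
\end{enumerate}
\end{lemma}

Here $\bar x=\bar y$ is the conjunction of the equations $x_i=y_i$. From (E1)
we get the \emph{one-point rules}: if $x$ is not free in $t$, then
$\exists x.(x=t\land B)\equiv B[t/x]\equiv\forall x.(x=t\supset B)$.

We also need a way to see that something is not provable. Fix a set $\cV$ with
infinitely many eigenvariables of each type, and consider judgments over $\cV$.
A set $T$ of judgments is a \emph{theory} if $\cC\in T$ whenever
$\Gamma\subseteq T$ and $\Gamma\vdash\cC$ is provable in some signature.

\begin{definition}
\label{def:slash}
A judgment $\J\sigma B$ is \emph{$T$-valid} if it belongs to the theory $T$
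and meets the condition below that corresponds to the form of $B$.
\begin{itemize}
\item For $\top,\bot,\land,\lor,\supset$: the classical truth table, applied to
the $T$-validity of the immediate subformulas at $\sigma$.
\item For $\forall x.C$ (for $\exists x.C$): $\J\sigma{C[t/x]}$ is $T$-valid
for every (for some) term $t$ over $\cV,\sigma$.
\item For $\nabla x.C$: $\J{\sigma x}C$ is $T$-valid.
\item For an atom: it is $\cH\kappa$ for a raised clause $\cH\triangleq\cB$ and
a substitution $\kappa$ such that $\cB\kappa$ is $T$-valid.
\end{itemize}
\end{definition}

The first three items determine validity from the validity of atoms. The last
is a fixed point equation. It is monotone in the level~0 atoms and, once these
are fixed, monotone in the level~1 atoms; we take the two least fixed points in
turn. Notice that $\J\sigma{s=t}$ is $T$-valid exactly when $s$ and $t$ are the
same term.

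\begin{lemma}
\label{lem:slash}
If $\Sigma;\Gamma\vdash\cC$ is provable and all members of $\Gamma\rho$ are
$T$-valid, where $\rho$ maps $\Sigma$ to terms over $\cV$, then $\cC\rho$ is
$T$-valid.
\end{lemma}

\begin{corollary}
\label{cor:dp}
Let $\cD$ be a judgment whose formula is a conjunction of inequalities, each
between two different terms, and let $\cD\vdash\J\sigma B$ be provable. Then
$B$ is not $\bot$. If $B$ is an equation, its two sides are the same term. If
$B$ is $B_1\lor B_2$, then $\cD\vdash\J\sigma{B_i}$ is provable for some $i$,
in some signature.
\end{corollary}

\section{Logical specification of one-step transitions}
\label{sec:one}

There is an infinite set of names, and the finite processes are
\[
P::=0\;\mid\;\tau.P\;\mid\;\bar xy.P\;\mid\;x(z).P\;\mid\;[x=y]P\;\mid\;
P+P\;\mid\;P\pp P\;\mid\;(z)P .
\]
The actions $\tau$ and $\bar xy$ are \emph{free}, and the input $x(z)$ and the
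output $\bar x(z)$ are \emph{bound}. As usual, processes and transitions are
taken up to renaming of bound names. We choose the bound name of an action to
be fresh for the processes, substitutions and distinctions at hand.

In the logic there are types $n$, $p$ and $a$ of names, processes and actions.
There are no constants of type $n$: names are variables. Each process operator
is a constructor, with $x(z).P$ represented by
$\mathit{in}\;x\;(\lambda z.P)$ and $(z)P$ by $\nu(\lambda z.P)$. We identify a
process with its representation. The constructors of actions are $\tau:a$ and
$\up,\dn:n\to n\to a$, and the actions $\bar xy$, $\bar x(z)$ and $x(z)$ are
represented by $\up xy$, $\up x$ and $\dn x$. Figure~\ref{fig:one} shows the
clauses of \cite{TM10} for the two transition predicates. The predicate
$\one PAR$ is for free actions. The predicate $\onep PAR$ is for bound actions,
and there $A$ and $R$ are abstractions over the bound name.

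\begin{figure}[t]
\[
\begin{array}{r@{\;\;\triangleq\;\;}ll}
\one{\tau.P}{\tau}{P}\qquad \one{\bar xy.P}{\up xy}{P}\qquad
  \onep{\mathit{in}\;x\;F}{\dn x}{F} & \top\\
\one{[x=x]P}{A}{R} & \one PAR & \dagger\\
\one{P+Q}{A}{R} & \one PAR & \dagger\,{*}\\
\one{P\pp Q}{A}{P'\pp Q} & \one PA{P'} & {*}\\
\onep{P\pp Q}{A}{\lambda w.(Fw\pp Q)} & \onep PAF & {*}\\
\one{P\pp Q}{\tau}{Fy\pp Q'} &
  \exists x.\,\onep P{\dn x}F\land\one Q{\up xy}{Q'} & {*}\\
\one{P\pp Q}{\tau}{(z)(Fz\pp F'z)} &
  \exists x.\,\onep P{\dn x}F\land\onep Q{\up x}{F'} & {*}\\
\one{\nu F}{A}{\nu F'} & \nabla z.\,\one{Fz}{A}{F'z}\\
\onep{\nu F}{A}{\lambda w.(z)(Hzw)} & \nabla z.\,\onep{Fz}{A}{Hz}\\
\onep{\nu F}{\up x}{F'} & \nabla z.\,\one{Fz}{\up xz}{F'z}
\end{array}
\]
\caption{Clauses for one-step transitions. The first line gives three clauses.
A clause marked $\dagger$ has a copy for $\rightharpoonup$, and a clause marked
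$*$ has a mirror image.}
\label{fig:one}
\end{figure}

\begin{figure}[t]
\begin{gather*}
\frac{}{\step{\alpha.P}{\top,\,\alpha}{P}}
\qquad
\frac{\step P{M,\,\alpha}{P'}}{\step{[x=y]P}{M\land x=y,\,\alpha}{P'}}
\qquad
\frac{\step P{M,\,\alpha}{P'}}{\step{P+Q}{M,\,\alpha}{P'}}\,{*}
\qquad
\frac{\step P{M,\,\alpha}{P'}}{\step{P\pp Q}{M,\,\alpha}{P'\pp Q}}\,{*}
\\[6pt]
\frac{\step P{M,\,x(z)}{P'}\quad\step Q{N,\,\bar uy}{Q'}}
     {\step{P\pp Q}{M\land N\land x=u,\,\tau}{P'[y/z]\pp Q'}}\,{*}
\qquad
\frac{\step P{M,\,x(z)}{P'}\quad\step Q{N,\,\bar u(z)}{Q'}}
     {\step{P\pp Q}{M\land N\land x=u,\,\tau}{(z)(P'\pp Q')}}\,{*}
\\[6pt]
\frac{\step P{M,\,\alpha}{P'}}{\step{(z)P}{M,\,\alpha}{(z)P'}}
\;\;z\text{ not in }M,\alpha
\qquad
\frac{\step P{M,\,\bar xz}{P'}}{\step{(z)P}{M,\,\bar x(z)}{P'}}
\;\;z\text{ not in }M,x
\end{gather*}
\caption{Symbolic transitions. Equations $x=x$ are omitted from guards. A rule
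marked $*$ has a mirror image.}
\label{fig:sym}
\end{figure}

A \emph{guard} is a conjunction of equations between names. A name substitution
$\theta$ \emph{satisfies} a guard if it identifies the two sides of each
equation. Figure~\ref{fig:sym} gives the standard symbolic transitions
$\step P{M,\,\alpha}{P'}$, where $M$ is a guard. The ordinary late transitions
$\step P\alpha{P'}$ of \cite{MPW92} are given by the same rules without guards,
the names compared in a match or a communication being required to be
identical.

Let $S(P)$ be the set of triples $(M,\alpha,P')$ with $\step P{M,\,\alpha}{P'}$.
Inspection of the rules shows that $S(P)$ is finite, that $P'$ has fewer
prefixes than $P$, and that the free names of a triple, other than the bound
name of $\alpha$, are free in $P$. The next lemma, proved in
Appendix~\ref{app:one}, says that $S(P)$ describes both the calculus and its
specification.

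\begin{lemma}
\label{lem:expand}
Let $P$ be a process.
\begin{enumerate}
\item For every name substitution $\theta$, the transitions of $P\theta$ are
exactly the transitions $\step{P\theta}{\alpha\theta}{P'\theta}$ such that
$(M,\alpha,P')\in S(P)$ and $\theta$ satisfies $M$.
\item With $(M,\alpha,P')$ ranging over $S(P)$, and $z$ the bound name of
$\alpha$,
\begin{align*}
\one PAR&\;\equiv\;\textstyle\bigvee_{\alpha\text{ free}}\;
   (M\land A=\alpha\land R=P'),\\
\onep PAR&\;\equiv\;\textstyle\bigvee_{\alpha\text{ bound}}\;
   (M\land A=\alpha\land R=\lambda z.P').
\end{align*}
\end{enumerate}
\end{lemma}

\section{Logical specifications of strong bisimilarity}
\label{sec:bisim}

We first recall the three equivalences \cite{MPW92,San96}. A
\emph{distinction} $D$ is a finite, symmetric, irreflexive relation on names.
When we add pairs to a distinction, their converses are understood. A
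substitution \emph{respects} $D$ if it identifies no pair in $D$.

\begin{definition}
\label{def:bisim}
A symmetric relation $\Rr$ is a \emph{late bisimulation} if, whenever
$P\mathrel\Rr Q$ and $\step P\alpha{P'}$, there is a transition
$\step Q\alpha{Q'}$ such that $P'\mathrel\Rr Q'$ if $\alpha$ is not an input,
and $P'[y/z]\mathrel\Rr Q'[y/z]$ for all names $y$ if $\alpha$ is $x(z)$. An
\emph{early bisimulation} is defined in the same way, except that $Q'$ may
depend on $y$.

A family of symmetric relations $\Rr_D$ is an \emph{open bisimulation} if,
whenever $P\mathrel{\Rr_D}Q$, $\theta$ respects $D$, and
$\step{P\theta}\alpha{P'}$, there is a transition $\step{Q\theta}\alpha{Q'}$
with $P'\mathrel{\Rr_{D'}}Q'$. Here
$D'=D\theta\cup(\{z\}\times\fn(P\theta,Q\theta,D\theta))$ if $\alpha$ is
$\bar x(z)$, and $D'=D\theta$ otherwise.

The largest bisimulations are written $\sim_l$, $\sim_e$ and $\sim_o^D$.
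\end{definition}

For $b\in\{l,e\}$, the specification of \cite{TM10} is the clause
$\bis bPQ\triangleq B_b(P,Q)\land B_b(Q,P)$, where $B_b(P,Q)$ abbreviates
\begin{align*}
&\forall A\,\forall P'.\,[\one PA{P'}\supset
   \exists Q'.\,\one QA{Q'}\land\bis b{P'}{Q'}]\\
{}\land{}&\forall x\,\forall F.\,[\onep P{\up x}F\supset
   \exists F'.\,\onep Q{\up x}{F'}\land\nabla z.\,\bis b{(Fz)}{(F'z)}]\\
{}\land{}&\forall x\,\forall F.\,[\onep P{\dn x}F\supset I_b]
\end{align*}
and the input conditions are
\begin{align*}
I_l&=\exists F'.\,\onep Q{\dn x}{F'}\land\forall z.\,\bis l{(Fz)}{(F'z)},\\
I_e&=\forall z\,\exists F'.\,\onep Q{\dn x}{F'}\land\bis e{(Fz)}{(F'z)}.
\end{align*}
The two predicates are called \textsl{lbisim} and \textsl{ebisim} in
\cite{TM10}. The excluded middle on names is the set
\[
\cE=\{\nabla n_1\cdots\nabla n_k\forall x\forall y.(x=y\lor x\neq y)\mid k\geq0\}.
\]
A \emph{prefix} $\cQ\bar x$ is a list of quantifiers $\forall$ and $\nabla$
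over distinct names $\bar x$. Its distinction $D_\cQ$ pairs each $\nabla$-bound
name with every name to its left. Finally, $\tr D$ is the conjunction of the
inequalities $x\neq y$ for $(x,y)\in D$.

\begin{theorem}[Tiu and Miller]
\label{thm:main}
Let $P$ and $Q$ be finite processes, let $\bar x$ be a list of distinct names
that includes their free names, and let $b\in\{l,e\}$.
\begin{enumerate}
\item $P\sim_bQ$ if and only if $\cdot\,;\cX\vdash\nabla\bar x.\,\bis bPQ$ is
provable for some finite $\cX\subseteq\cE$.
\item For every prefix $\cQ\bar x$ and every distinction $D$ on $\bar x$, we
have $P\sim_o^{D\cup D_\cQ}Q$ if and only if
$\cQ\bar x.(\tr D\supset\bis bPQ)$ is provable.
\end{enumerate}
\end{theorem}

Part~1 is Theorems~15 and~16 of \cite{TM10}. Part~2 with $b=l$ contains their
Theorems~20 and~21 and Corollary~22, on the soundness and completeness of the
specification of open bisimilarity. Since the left side of part~2 does not
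mention $b$, it also contains their Theorem~23, that the early and late clauses
agree when the free names are bound by $\forall$.

The proof passes through the following class of formulas.

\begin{definition}
\label{def:name}
The \emph{name formulas} are given by the following grammar, in which $x,y,z$
are names:
\[
G::=\top\;\mid\;\bot\;\mid\;x=y\;\mid\;G\land G\;\mid\;G\lor G\;\mid\;
x=y\supset G\;\mid\;\forall z.G\;\mid\;\nabla z.G .
\]
For a guard $M$, we write $M\supset G$ for the iterated implication.

A name formula is \emph{true} if it holds classically when $=$ is identity of
names, $\forall$ ranges over all names, and $\nabla z$ takes $z$ to be a fresh
name. The relation $D\Vdash G$, for a distinction $D$, treats
$\top,\bot,\land,\lor$ and equations in the same way, and
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
D\Vdash x=y\supset G & (x,y)\in D\ \text{ or }\ D[x/y]\Vdash G[x/y],\\
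D\Vdash\forall z.G & D\Vdash G,\\
D\Vdash\nabla z.G & D\cup(\{z\}\times\fn(\nabla z.G))\Vdash G,
\end{array}
\]
where $z$ is chosen outside $D$. Both readings are invariant under permutations
of names, so the choice of a fresh $z$ does not matter.
\end{definition}

The first proposition determines when a name formula is provable.

\begin{proposition}
\label{prop:logic}
Let $G$ be a name formula whose free names are among $\bar x$.
\begin{enumerate}
\item $G$ is true if and only if $\cdot\,;\cX\vdash\nabla\bar x.G$ is provable
for some finite $\cX\subseteq\cE$.
\item For every prefix $\cQ\bar x$ and every distinction $D$ on $\bar x$, we
have $D\cup D_\cQ\Vdash G$ if and only if $\cQ\bar x.(\tr D\supset G)$ is
provable.
\end{enumerate}
\end{proposition}

We now write bisimilarity as a name formula. For two actions of the same kind
(silent, free output, bound output or input), let $\alpha\doteq\beta$ be the
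guard that equates their corresponding free names. By recursion on the number
of prefixes, define
\[
\Phi_b(P,Q)=\Phi'_b(P,Q)\land\Phi'_b(Q,P),
\qquad
\Phi'_b(P,Q)=\bigwedge_{(M,\alpha,P')\in S(P)}(M\supset K),
\]
where
\[
K=\begin{cases}
\bigvee\,(N\land\alpha\doteq\beta\land\Phi_b(P',Q'))
   &\text{if $\alpha$ is free,}\\
\bigvee\,(N\land\alpha\doteq\beta\land\nabla z.\Phi_b(P',Q'))
   &\text{if $\alpha$ is $\bar x(z)$,}\\
\bigvee\,(N\land\alpha\doteq\beta\land\forall z.\Phi_b(P',Q'))
   &\text{if $\alpha$ is $x(z)$ and $b=l$,}\\
\forall z.\bigvee\,(N\land\alpha\doteq\beta\land\Phi_b(P',Q'))
   &\text{if $\alpha$ is $x(z)$ and $b=e$.}
\end{cases}
\]
Each disjunction ranges over the triples $(N,\beta,Q')\in S(Q)$ in which
$\beta$ has the same kind as $\alpha$. If the two actions are bound, they are
given the same fresh bound name $z$. The free names of $\Phi_b(P,Q)$ are among
those of $P$ and $Q$.

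\begin{proposition}
\label{prop:phi}
For all processes $P,Q$, name substitutions $\theta$, distinctions $D$, and
$b\in\{l,e\}$:
\begin{enumerate}
\item $\bis bPQ\equiv\Phi_b(P,Q)$;
\item $\Phi_b(P,Q)\theta$ is true if and only if $P\theta\sim_bQ\theta$;
\item $D\Vdash\Phi_b(P,Q)\theta$ if and only if $P\theta\sim_o^DQ\theta$.
\end{enumerate}
\end{proposition}

Both propositions are proved in Appendix~\ref{app:bisim}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:phi}(1), we may replace $\bis bPQ$ by $\Phi_b(P,Q)$.
By Proposition~\ref{prop:logic}, the two provability statements then say that
$\Phi_b(P,Q)$ is true and that $D\cup D_\cQ\Vdash\Phi_b(P,Q)$. Now apply
Proposition~\ref{prop:phi}(2) and~(3) with the identity substitution.
\end{proof}

\begin{example}
We have $\Phi_b([x=y]\tau,\tau)\equiv(x=y)$ and
$\Phi_b([x=y]\tau,0)\equiv(x\neq y)$. For the two processes in the
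introduction, which come from \cite{San96}, it follows that
$\Phi_l\equiv\forall x.(x=y\lor x\neq y)$. This formula is true, but
$\emptyset\not\Vdash\forall x.(x=y\lor x\neq y)$. So the processes are late
bisimilar and not open bisimilar.
\end{example}

\section{Specification of modal logics}
\label{sec:modal}

The method also applies to the modal logic of Milner, Parrow and Walker
\cite{MPW93}. As in \cite{TM10}, modal formulas are in negation-free form and
contain no free input modality, and each modal operator is a constructor. The
satisfaction predicate has the clauses below, where $\alpha$ is free and $A$
may depend on $z$ in the last four lines.
\[
\begin{array}{l@{\;\;\triangleq\;\;}l}
\sat P{\mathrm{true}} & \top\\
\sat P{(A\circ A')} & \sat PA\circ\sat P{A'}\qquad(\circ\in\{\land,\lor\})\\
\sat P{(\langle x=x\rangle A)} & \sat PA\\
\sat P{([x=y]A)} & x=y\supset\sat PA\\
\sat P{(\langle\alpha\rangle A)} & \exists P'.\,\one P\alpha{P'}\land\sat{P'}A\\
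\sat P{(\langle\bar x(z)\rangle A)} &
   \exists F.\,\onep P{\up x}F\land\nabla z.\,\sat{(Fz)}A\\
\sat P{(\langle x(z)\rangle A)} &
   \exists F.\,\onep P{\dn x}F\land\exists z.\,\sat{(Fz)}A\\
\sat P{(\langle x(z)\rangle^LA)} &
   \exists F.\,\onep P{\dn x}F\land\forall z.\,\sat{(Fz)}A\\
\sat P{(\langle x(z)\rangle^EA)} &
   \forall z\,\exists F.\,\onep P{\dn x}F\land\sat{(Fz)}A
\end{array}
$$$$
\]
There is no clause for $\mathrm{false}$. Each of the last five diamonds has a
box, whose clause is obtained by exchanging $\forall$ with $\exists$ and
writing $\supset$ for $\land$. The relation $P\models A$ is defined by reading
these clauses classically, as statements about ordinary transitions, with
$\nabla z$ taking $z$ to be fresh. The following is Theorem~25 of \cite{TM10},
and we prove it in Appendix~\ref{app:modal}.

\begin{theorem}[Tiu and Miller]
\label{thm:modal}
$P\models A$ if and only if $\cdot\,;\cX\vdash\nabla\bar x.\,\sat PA$ is
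provable for some finite $\cX\subseteq\cE$ and some list
$\bar x\supseteq\fn(P,A)$.
\end{theorem}

\section{Related and future work}
\label{sec:related}

The specifications, Theorems~\ref{thm:main} and~\ref{thm:modal}, and the
insight that the excluded middle separates late from open bisimilarity are all
due to Tiu and Miller \cite{TM10}. The elementary properties of provability in
Lemmas~\ref{lem:subst} and~\ref{lem:laws} are familiar from \cite{MT05,Tiu04};
we include proofs for completeness. Law (E2) is Clark's completion
\cite{Cla78}, whose connection with $\defL$ was studied by Schroeder-Heister
\cite{SH94}.

Symbolic transitions come from Hennessy and Lin \cite{HL95}. They were
developed for the $\pi$-calculus by Boreale and De Nicola \cite{BDN96}, Lin
\cite{Lin94} and Sangiorgi \cite{San96}, and Figure~\ref{fig:sym} and
Lemma~\ref{lem:expand}(1) are standard in that literature. In its classical
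reading, $\Phi_b$ is a version of the most general boolean of \cite{HL95}. Tiu
and Miller noticed a resemblance between their proof search and symbolic
bisimulation, but left the comparison open. Our contribution is to prove the
equivalence with $\Phi_b$ inside the logic, and to reduce adequacy in this way
to Proposition~\ref{prop:logic}.

The relation $\Vdash$ is close in spirit to the semantics of the intuitionistic
modal logic of Ahn, Horne and Tiu \cite{AHT21}, who also remark that symbolic
constraints have to be read intuitionistically to capture open bisimilarity.
Their paper characterizes open bisimilarity by a modal logic. The earlier
statement of that kind, Theorem~26 of \cite{TM10}, concerns the expressiveness
of a modal logic rather than the adequacy of a specification, and we do not
treat it here.

Definition~\ref{def:slash} adapts the slash of Kleene \cite{Kle62} and Aczel
\cite{Acz68} to local variables and definitions. Models for $\nabla$ have been
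given by Miculan and Yemane \cite{MY05}, who work over distinctions, by
Sch\"opp \cite{Sch07}, and by Goubault-Larrecq \cite{GL19}. We can do without
such models because $\Vdash$ has to interpret only name formulas.

Like Theorem~\ref{thm:main} itself, our argument is confined to finite
processes. With replication the recursion that defines $\Phi_b$ does not
terminate. It would be interesting to know whether name formulas with fixed
points can play the same role in a logic with induction and coinduction.

\section{Conclusion}
\label{sec:conc}

For finite processes, the specification of bisimilarity in $\FO$ is provably
equivalent to a formula about equality of names. Late and open bisimilarity are
two readings of that formula, and the early variant differs only in the
position of a universal quantifier, which the open reading ignores. Soundness
and completeness for all three equivalences therefore follow together from the
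description of the provable name formulas.

\appendix

\section{Properties of the logic}
\label{app:logic}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
The judgments $\J\sigma B$ and $\nabla\sigma.B$ are derivable from each other
by the $\nabla$ rules. So from a proof of
$\Sigma;\J{\sigma_1}{B_1},\dots,\J{\sigma_k}{B_k}\vdash\J{\sigma_0}{B_0}$ we
get a proof of the closed formula
$\forall\Sigma.(\nabla\sigma_1.B_1\supset\cdots\supset\nabla\sigma_k.B_k
\supset\nabla\sigma_0.B_0)$. Instantiate it with $\theta$, using $\forall\Lr$
and cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laws}]
Since $\sigma$ and $\rho$ are arbitrary in Definition~\ref{def:equiv}, the
relation $\equiv$ is closed under substitution. For the same reason it is a
congruence: under $\forall x$ or $\exists x$, extend $\rho$ by
$x\mapsto h\sigma$, and under $\nabla x$, extend $\sigma$ by $x$. A derivation
in LJ becomes a derivation at any $\sigma$ when each eigenvariable $x$ is
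replaced by $h_x\sigma$. That $\nabla$ commutes with the connectives is
immediate from $\nabla\Lr$ and $\nabla\Rr$.

By Lemma~\ref{lem:subst}, it suffices to prove the other laws when $\rho$ sends
each variable $x$ to $h_x\sigma$, for distinct eigenvariables $h_x$. The
unification problems are then trivial. For the two laws with $\bot$ on the
right there is no unifier, because two constructors clash or because
$h_x\sigma$ cannot be made to contain $z$. Every other problem consists of
equations $h_x\sigma=t$ with $h_x$ not in $t$, and these have the most general
unifier $[\lambda\sigma.t/h_x]$. After the left rules have applied these
unifiers, each law follows by right rules and the initial rule. For instance,
in (E2), $\defL$ on $p\,\bar x$ gives one premise for each clause, in which
$\bar x$ has become $\bar t$ and the hypothesis is $B$. The variables of the
clause are then witnesses for the corresponding disjunct. Conversely,
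decomposing a disjunct on the left turns the goal into the head of the raised
clause and leaves its body as a hypothesis, so $\defR$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slash}]
We use induction on the derivation. We have $\Gamma\rho\subseteq T$, so
$\cC\rho\in T$ by Lemma~\ref{lem:subst}. Hence only the itemized condition of
Definition~\ref{def:slash} has to be checked for $\cC\rho$. This is the usual
verification that a rule preserves truth, and it is immediate except in two
cases. For $\forall\Rr$ and $\exists\Lr$, given a term $t$ over $\cV,\sigma$,
apply the induction hypothesis to $\rho$ extended by
$h\mapsto\lambda\sigma.t$. For $\defL$, the validity of $\cA\rho$ gives a
raised clause $\cH\triangleq\cB$ and a substitution $\kappa$ such that
$\cA\rho=\cH\kappa$ and $\cB\kappa$ is $T$-valid. The variables of the clause
are new, so $\rho\cup\kappa$ unifies $\cA$ and $\cH$. It therefore factors as
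$\theta\rho'$, where $\theta$ belongs to the complete set used by the rule.
Apply the induction hypothesis to the premise for $\theta$ and to $\rho'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
Let $T$ be the set of judgments provable from $\cD$ in some signature. By cut,
$T$ is a theory. Each inequality in $\cD$ belongs to $T$, and its antecedent is
not $T$-valid, so $\cD$ is $T$-valid. By Lemma~\ref{lem:slash}, $\J\sigma B$ is
$T$-valid. The three claims can now be read from Definition~\ref{def:slash},
since $T$-valid judgments belong to $T$.
\end{proof}

\section{Properties of one-step transitions}
\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Both parts are proved by induction on $P$.

(1) The symbolic rules and the ordinary rules correspond one to one. In a match
or a communication, $\theta$ satisfies the added equation exactly when the
ordinary rule applies to the instance under $\theta$. For $(z)P$, choose $z$ so
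that $\theta$ fixes it and identifies it with no other name. Since the
equations in guards relate different names, no guard satisfied by $\theta$
contains $z$. Also, $z$ occurs in $\alpha\theta$ exactly where it occurs in
$\alpha$. So the side conditions agree.

(2) Unfold the atom by (E2). By (E1), only the clauses for the top constructor
of the process survive. This settles $0$ and the prefixes and, with the
induction hypothesis, match and sum.

For a parallel composition we get, up to mirror images,
\begin{align*}
\one{P\pp Q}AR\;\equiv\;{}&\exists P'.(R=P'\pp Q\land\one PA{P'})\\
{}\lor{}&\exists F\,Q'\,x\,y.(A=\tau\land R=Fy\pp Q'\land
    \onep P{\dn x}F\land\one Q{\up xy}{Q'})\\
{}\lor{}&\exists F\,F'\,x.(A=\tau\land R=(z)(Fz\pp F'z)\land
    \onep P{\dn x}F\land\onep Q{\up x}{F'}).
\end{align*}
Insert the induction hypothesis and distribute over the disjunctions. By (E1),
a disjunct that equates actions of different kinds is $\bot$. In the other
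disjuncts every quantified variable is fixed by an equation, and the one-point
rule removes it. In the last two lines $x$ is equated with both channels, which
leaves the equation between them. What remains are the disjuncts given by the
three rules for $P\pp Q$ in Figure~\ref{fig:sym}. Bound actions of $P\pp Q$ are
treated like the first line.

For a restriction we get
\begin{align*}
\one{(z)P}AR\;\equiv\;{}&\exists F.(R=\nu F\land\nabla z.\,\one PA{Fz}),\\
\onep{(z)P}AR\;\equiv\;{}&\exists H.(R=\lambda w.(z)(Hzw)\land
    \nabla z.\,\onep PA{Hz})\\
{}\lor{}&\exists x.(A=\up x\land\nabla z.\,\one P{\up xz}{Rz}).
\end{align*}
Insert the induction hypothesis and use (E3) to move $\nabla z$ to the
equations. The formula $\nabla z.(M\land A=\alpha)$ becomes $\bot$ if $z$
occurs in $M$ or $\alpha$, and $M\land A=\alpha$ otherwise. The formula
$\nabla z.(M\land\up xz=\alpha)$ becomes $M\land x=u$ if $\alpha$ is $\bar uz$
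with $z$ not in $M,u$, and $\bot$ otherwise. The equation $\nabla z.(Fz=P')$
becomes $F=\lambda z.P'$, and likewise for $H$ and $R$. The one-point rule now
leaves the disjuncts given by the two rules for $(z)P$.
\end{proof}

\section{Adequacy of the specifications of bisimulations}
\label{app:bisim}

We need one property of $\Vdash$. Here and below, induction on a name formula
means induction on its number of connectives and quantifiers.

\begin{lemma}
\label{lem:mono}
Let $D$ and $D'$ be distinctions, and let $G$ be a name formula.
\begin{enumerate}
\item Suppose that $(u\theta,v\theta)\in D'$ whenever $(u,v)\in D$ and
$u,v\in\fn(G)$. Then $D\Vdash G$ implies $D'\Vdash G\theta$.
\item For a guard $M$, we have $D\Vdash M\supset G$ if and only if
$D\theta\Vdash G\theta$ for all $\theta$ that respect $D$ and satisfy $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $G$. The cases of equations and of
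$\top,\bot,\land,\lor$ are clear. For a quantifier choose $z$ fresh for
$D,D',\theta$. Then $\forall$ adds no pairs, and $\theta$ maps the pairs that
$\nabla$ adds to $D$ to pairs that it adds to $D'$. Now let
$D\Vdash x=y\supset G$. If $(x\theta,y\theta)\in D'$ we are done. Otherwise
$(x,y)\notin D$, so $D[x/y]\Vdash G[x/y]$. Let $\theta'$ be $\theta$ followed
by $[x\theta/y\theta]$, so that $[x/y]\theta'=\theta'$. A pair of $D[x/y]$
within $\fn(G[x/y])$ comes from a pair of $D$ within $\fn(G)\cup\{x,y\}$, so
$\theta'$ maps it into $D'[x\theta/y\theta]$. The induction hypothesis gives
$D'[x\theta/y\theta]\Vdash G\theta'$, as required.

(2) If $D\Vdash M\supset G$, then $D\theta\Vdash M\theta\supset G\theta$ by
(1). All equations in $M\theta$ have the form $x=x$, so
$D\theta\Vdash G\theta$. Conversely, unfold $D\Vdash M\supset G$ one equation
at a time. Either a pair in the current distinction is met, and the statement
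holds, or it reduces to $D\theta\Vdash G\theta$ for one $\theta$ that respects
$D$ and satisfies $M$.
\end{proof}

By (1), only the pairs of $D$ within $\fn(G)$ matter to $D\Vdash G$. So in the
clause for $\nabla z.G$ we may replace $\fn(\nabla z.G)$ by any larger finite
set that does not contain $z$.

\subsection{Proof of Proposition~\ref{prop:logic}}

Given a prefix $\cQ\bar x$, let $\sigma$ be the list of its $\nabla$-bound
names. For a $\forall$-bound name $y$, let $\sigma_y$ be the part of $\sigma$
to the left of $y$. Let $\rho$ replace each such $y$ by $h_y\sigma_y$. Then
$\Sigma;\Gamma\vdash\cQ\bar x.(B\supset C)$ is provable if and only if
\begin{equation}
\label{eq:seq}
\Sigma,\bar h\,;\ \Gamma,\ \J\sigma{B\rho}\ \vdash\ \J\sigma{C\rho}
\end{equation}
is provable. One direction uses the right rules, and the other uses the left
rules and cut. Notice that $\rho$ sends different names to different terms.

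\paragraph{Part 2.}
Write $D^*=D\cup D_\cQ$. We show by induction on $G$, for all $\cQ$, $D$ and
$\Sigma$, that $\Sigma;\cdot\vdash\cQ\bar x.(\tr D\supset G)$ is provable if
and only if $D^*\Vdash G$.

The cases $\top$ and $\land$ are immediate. For $\bot$, equations and $\lor$,
the ``if'' direction follows from the right rules, and the ``only if''
direction from Corollary~\ref{cor:dp} applied to \eqref{eq:seq}. The corollary
may enlarge $\Sigma$, which the induction hypothesis allows.

For $\forall z.G$ we have
$(\tr D\supset\forall z.G)\equiv\forall z.(\tr D\supset G)$. Apply the
induction hypothesis to the prefix $\cQ\bar x\,\forall z$, whose distinction is
still $D_\cQ$. For $\nabla z.G$ we have
$(\tr D\supset\nabla z.G)\equiv\nabla z.(\tr D\supset G)$ by (E3). Apply the
induction hypothesis to the prefix $\cQ\bar x\,\nabla z$, whose distinction is
$D_\cQ\cup(\{z\}\times\bar x)$.

It remains to consider $x=y\supset G$. If $x$ and $y$ are the same name, both
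sides reduce to the statement for $G$. Otherwise we may assume that $x$ is to
the left of $y$, since both sides are symmetric in $x$ and $y$ (for $\Vdash$,
by renaming). There are three cases.
\begin{itemize}
\item If $(x,y)\in D$, both sides hold, because $x\neq y$ is a conjunct of
$\tr D$.
\item If $y$ is $\nabla$-bound, both sides hold. Indeed $(x,y)\in D_\cQ$, and
$x\rho$ does not contain the local variable $y$, so $\lambda\sigma.x\rho$ and
$\lambda\sigma.y$ have no unifier. Thus ${\supset}\Rr$ and $\defL$ prove
\eqref{eq:seq}.
\item Otherwise $y$ is $\forall$-bound and $(x,y)\notin D^*$. The local
variables of $x\rho$ lie in $\sigma_y$, so
$\theta=[\lambda\sigma_y.x\rho/h_y]$ is a most general unifier of
$\lambda\sigma.x\rho$ and $\lambda\sigma.y\rho$. Let $\cQ'$ be $\cQ$ without
$\forall y$. Applying $\theta$ to the sequent \eqref{eq:seq} for $\cQ,D,G$
gives the sequent for $\cQ',D[x/y],G[x/y]$. The latter is provable if and only
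if the sequent for $\cQ,D,(x=y\supset G)$ is provable: use ${\supset}\Rr$ and
$\defL$ in one direction, and Lemma~\ref{lem:subst} and (E1) in the other.
Finally, $D[x/y]\cup D_{\cQ'}=D^*[x/y]$, because a name paired with $y$ in
$D_\cQ$ is $\nabla$-bound and to the right of $y$, and so is paired with $x$ as
well. The induction hypothesis concludes this case.
\end{itemize}

\paragraph{Part 1.}
Suppose that $\cX\vdash\nabla\bar x.G$ is provable, and let $T$ be the set of
all judgments. Then $T$-validity is just two-valued truth, with equality read
as identity of terms, so every member of $\cE$ is $T$-valid. By
Lemma~\ref{lem:slash}, $\J{\bar x}G$ is $T$-valid. To see that $G$ is true,
let $\kappa$ send the free names of a name formula $G'$ to terms over
$\cV,\sigma$, let $\theta$ send them to names, and suppose that $\kappa$ and
$\theta$ identify the same pairs. By induction on $G'$, the judgment
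$\J\sigma{G'\kappa}$ is $T$-valid if and only if $G'\theta$ is true. At
$\forall z$, any extension of one map to $z$ is matched by an extension of the
other, since there are infinitely many terms of type $n$ and infinitely many
names. At $\nabla z$, both maps are extended by a new value.

For the converse, let $U_{\bar x}$ be the conjunction of all inequalities
between different members of $\bar x$. By (E3),
$\nabla z.U_{\bar xz}\equiv U_{\bar x}$, and so
$\nabla\bar x.U_{\bar x}\equiv\top$. It therefore suffices to prove the
following claim, by induction on $G$.
\begin{quote}
If $G$ is true, then for every prefix $\cQ\bar x$ that binds its free names
there is a finite $\cX\subseteq\cE$ such that
$\cdot\,;\cX\vdash\cQ\bar x.(U_{\bar x}\supset G)$ is provable.
\end{quote}
The cases of equations and of $\top,\bot,\land,\lor$ are immediate. For
$x=y\supset G$, either $x$ and $y$ are the same name and the induction
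hypothesis applies, or $x\neq y$ is a conjunct of $U_{\bar x}$. For
$\nabla z.G$, use the induction hypothesis for $\cQ\bar x\,\nabla z$ and the
equivalence $\nabla z.U_{\bar xz}\equiv U_{\bar x}$.

For $\forall z.G$, the induction hypothesis applies to each $G[x_i/z]$ under
$\cQ\bar x$, and to $G$ under $\cQ\bar x\,\forall z$. Let $\cX$ be the union of
the sets that it supplies, together with the member of $\cE$ for which $k$ is
the length of $\sigma$. Consider the sequent \eqref{eq:seq} for
$\cQ\bar x\,\forall z.(U_{\bar x}\supset G)$. That member of $\cE$ yields
$\J\sigma{(z=x_i\lor z\neq x_i)\rho}$ for every $i$, and we split on these
disjunctions. In a branch with $z=x_i$, (E1) reduces the goal to $G[x_i/z]$. In
the one remaining branch we have all of $U_{\bar xz}$. So the induction
hypothesis closes every branch. \qed

\subsection{Proof of Proposition~\ref{prop:phi}}

All three parts are proved by induction on the number of prefixes in $P$
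and~$Q$.

(1) By (E2), $\bis bPQ\equiv B_b(P,Q)\land B_b(Q,P)$. In $B_b(P,Q)$, replace
the transition atoms for $P$ by the disjunctions of Lemma~\ref{lem:expand}(2).
An implication from a disjunction is a conjunction of implications, and (E1)
and the one-point rule remove the universal quantifiers in front. This leaves
one conjunct $M\supset K'$ for each $(M,\alpha,P')\in S(P)$, where $K'$ is the
relevant consequent with $\alpha$ and $P'$ substituted into it. Now expand the
transition atom for $Q$ in $K'$ in the same way, and remove its existential
quantifier by the one-point rule. By (E1), an equation $\alpha=\beta$ becomes
$\alpha\doteq\beta$ if the kinds agree and $\bot$ otherwise. The result is $K$
with $\bis b{P'}{Q'}$ in place of $\Phi_b(P',Q')$, and the induction hypothesis
applies.

For (2) and (3), recall that each bisimilarity is a greatest fixed point. So it
relates two processes if and only if the condition of
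Definition~\ref{def:bisim} holds in both directions with bisimilarity itself in
place of $\Rr$. We show that $\Phi'_b(P,Q)\theta$ expresses the condition for
the moves of $P\theta$. The other direction is symmetric.

(2) By Lemma~\ref{lem:expand}(1), the conjuncts of $\Phi'_b(P,Q)$ whose guard
is satisfied by $\theta$ list the transitions
$\step{P\theta}{\alpha\theta}{P'\theta}$. In the corresponding $K$, the
disjuncts for which $\theta$ satisfies $N\land\alpha\doteq\beta$ list the
transitions $\step{Q\theta}{\alpha\theta}{Q'\theta}$. By the induction
hypothesis, $\Phi_b(P',Q')\theta$ is true if and only if
$P'\theta\sim_bQ'\theta$. This settles free actions, and also bound outputs,
where $z$ is fresh. For an input, apply the induction hypothesis to $\theta$
extended by $z\mapsto y$, for each name $y$. The quantifier over $y$ stands
after the choice of $Q'$ if $b=l$ and before it if $b=e$, just as in
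Definition~\ref{def:bisim}.

(3) Let $\theta'$ range over the substitutions that respect $D$, and write
$\kappa=\theta\theta'$. By Lemma~\ref{lem:mono}(2),
$D\Vdash\Phi'_b(P,Q)\theta$ says that $D\theta'\Vdash K\kappa$ for every
$\theta'$ and every $(M,\alpha,P')\in S(P)$ such that $\kappa$ satisfies $M$.
By Lemma~\ref{lem:expand}(1), these triples list the transitions
$\step{P\kappa}{\alpha\kappa}{P'\kappa}$. By the same lemma and
Definition~\ref{def:name}, $D\theta'\Vdash K\kappa$ says that there is a triple
$(N,\beta,Q')\in S(Q)$ giving a transition
$\step{Q\kappa}{\alpha\kappa}{Q'\kappa}$ such that
\[
D'\Vdash\Phi_b(P',Q')\kappa .
\]
Here $D'=D\theta'$ for a free action. The same holds for an input, whether
$b=l$ or $b=e$, because $\Vdash$ simply erases $\forall z$. For a bound output
we may take $D'=D\theta'\cup(\{z\}\times\fn(P\kappa,Q\kappa,D\theta'))$, by the
remark after Lemma~\ref{lem:mono}. By the induction hypothesis, the displayed
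statement is $P'\kappa\sim_o^{D'}Q'\kappa$. This is the condition of
Definition~\ref{def:bisim}.

The wording in \cite{TM10} also allows the bound name of an input to occur in
the distinction. The same proof covers that reading: for fresh $z$,
Lemma~\ref{lem:mono}(1) shows that $D'\Vdash\Phi_b(P',Q')\kappa$ implies
$D'\Vdash\Phi_b(P',Q')\kappa[y/z]$ for every name $y$. \qed

\section{Adequacy of the specification of modal logics}
\label{app:modal}

Add $\exists z.G$ to the name formulas, with its classical truth condition.
Proposition~\ref{prop:logic}(1) remains valid provided that, for the ``only
if'' direction, $\bar x$ contains at least $d$ names that are not free in $G$,
where $d$ is the nesting depth of $\forall$ and $\exists$ in $G$. The proof of
the ``if'' direction treats $\exists$ exactly as it treats $\forall$. For the
other direction, add the proviso to the claim proved there. The induction
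preserves it, since instantiating a quantifier with some $x_i$ lowers the depth
by one and uses at most one spare name. If $\exists z.G$ is true, its witness
is a free name or can be renamed to a spare one. So some $G[x_i/z]$ is true,
and the induction hypothesis and $\exists\Rr$ apply.

\begin{proof}[Proof of Theorem~\ref{thm:modal}]
By induction on the size of $A$ we construct a name formula $\Psi(P,A)$, with
free names in $\fn(P,A)$, such that $\sat PA\equiv\Psi(P,A)$ and such that
$\Psi(P,A)\theta$ is true if and only if $P\theta\models A\theta$. Unfold
$\sat PA$ by (E2) and (E1). For the propositional connectives and the matches,
the induction hypothesis applies directly. For an action modality with action
$\alpha$ and body $A'$, insert Lemma~\ref{lem:expand}(2) and apply the
one-point rule. A diamond and a box become, respectively,
\[
\bigvee\,(N\land\alpha\doteq\beta\land\Psi(P',A'))
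\qquad\text{and}\qquad
\bigwedge\,(N\land\alpha\doteq\beta\supset\Psi(P',A')),
\]
taken over the triples $(N,\beta,P')\in S(P)$ with $\beta$ of the same kind as
$\alpha$. If $\alpha$ is bound, the quantifier on $z$ stays where the clause
has it: in front of the whole formula for the early modalities, and in front of
$\Psi(P',A')$ otherwise. By Lemma~\ref{lem:expand}(1) and the induction
hypothesis, the truth condition of the resulting formula under $\theta$ is the
definition of $P\theta\models A\theta$. The theorem now follows from the
extended form of Proposition~\ref{prop:logic}(1).
\end{proof}

\end{document}
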